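# Sharp Limits on the Conductance of Short Side Contacts to Metallic Nanotubes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Long palladium (Pd) contacts to metallic nanotubes are nearly transparent, but the accepted transfer-length law predicts that the resistance diverges as the contact length $L$ shrinks. We determine theoretically how far this law can be exceeded at fixed metal–tube coupling. For a tube that is ballistic under the metal, the largest conductance gain that any structure outside the metal can give is exactly $\Phi=\sum_{k\in\mathbb Z}k\theta/\sinh k\theta$, where $\theta=2\pi k_BTL/\hbar v$. We construct contacts that exceed the law at every length and become optimal, uniformly in temperature, when $L$ is small compared with the transfer length. Their resistance stays finite as $L\to0$. For tunnel contacts we find the exact range of conductances, with arbitrary interactions outside the metal. A further bound allows backscattering under the metal and covers semiconducting tubes.

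Low-resistance contacts are needed both to observe ballistic transport in single-walled carbon nanotubes (SWNTs) and to use it. Mann et al.¹ obtained reproducible Pd contacts to metallic SWNTs with transmission near 0.9. They concluded that current enters at the contact edge, consistent with a resistance insensitive to contact length. Nemec et al.² then showed that a weakly coupled metal needs a long contact, and experiments on scaled Pd contacts found a strong length dependence³ and have reached 10 nm.⁴ The standard description is Solomon's coth law,⁵ which underlies compact models⁶ and the 2026 theory of Qin and Wong.⁷ End-bonded contacts avoid this law by changing the chemistry of the interface.⁸ The law neglects interference between the covered segment and the rest of the device, so it leaves open how good a side contact of given length and chemistry can be.

In this Letter we answer that question with upper bounds and with structures that approach them. Two ideas are borrowed. The trade between bandwidth and reflection is due to Bode and Fano,⁹ and has been applied to optical absorbers¹⁰ and, recently, to fermion chains.¹¹ Band-limited majorants are due to Beurling and Selberg. We use those of Carneiro, Littmann and Vaaler,¹² and related ones have been used to count states in conformal field theory.¹³ To our knowledge, the finite-length, finite-temperature limits below are new. No measurements or simulations are reported.

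The metal covers $0<x<L$, and the tube ends at $x=0$. We use the wide-band contact model²˒⁷ with linear bands. For each spin and valley,

$$H=-i\hbar v\,\sigma_z\partial_x+U(x)-i\Gamma(x)/2, \tag{1}$$

where the potential $U$ and the escape rate $\Gamma/\hbar\ge0$ into the metal have arbitrary profiles. With $E$ measured from the Fermi level, define

$$\ell=\int_0^L\frac{\Gamma\,dx}{\hbar v}=\frac{L}{L_T},\quad \rho=e^{-\ell},\quad \theta=\frac{2\pi k_BTL}{\hbar v},\quad s=\frac{EL}{\hbar v},\quad z=e^{2is}.$$

Here $L_T$ is the transfer length. Brackets denote the average over the Fermi window,

$$w(s)=\frac{\pi}{2\theta}\,\mathrm{sech}^2\frac{\pi s}{\theta},\qquad c_k\equiv\langle z^k\rangle=\frac{k\theta}{\sinh k\theta},\quad c_0=1.$$

We call everything at $x>L$ the surroundings. They may contain defects, gates, valley mixing and a second contact. They enter only through their $2\times2$ reflection matrix $B(s)$, which by causality and passivity is analytic with $\|B\|\le1$ in the upper half-plane. The conductance is $G=(4e^2/h)\langle t\rangle$, where $t$ is the transmission per channel from the metal to all other reservoirs. If some reservoirs are floating probes that model phonon scattering,¹⁴ this expression is an upper bound on $G$, because the probe voltages lie between those of source and drain. We write $t^*(\ell,\theta)$ for the supremum of $\langle t\rangle$ over all surroundings and tube terminations.

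We first derive the transmission. The covered segment reflects with the matrix $\rho zA$, where the unitary $A$ contains the end reflection and the constant phase due to $U$. By unitarity, the metal emits a flux $1-\rho^2$ into each channel. Put $\zeta=zAB$. Summing the multiple reflections gives

$$t=\tfrac12(1-\rho^2)\,\mathrm{Tr}\big[(1-\rho\zeta^\dagger)^{-1}(1-\zeta^\dagger\zeta)(1-\rho\zeta)^{-1}\big]=1-\tfrac12\mathrm{Tr}\,S^\dagger S, \tag{2}$$

$$S=(\rho-\zeta)(1-\rho\zeta)^{-1}=\rho-(1-\rho^2)\,\zeta(1-\rho\zeta)^{-1}.$$

Let $R=1-t$ and $g=\frac12\mathrm{Tr}\,S$. Then

$$|g|^2\le R\le1\ \text{ for real } s,\qquad g=\rho+zf, \tag{3}$$

with $f$ bounded and analytic in the upper half-plane. Reflectionless surroundings give $t_c=1-\rho^2$, or $1/G=(h/8e^2)(1+\coth\ell)$. This is the ballistic coth law for one contact facing an ideal drain, and it is our baseline.

Our main result is that, for all $\ell$ and $\theta$,

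$$t_c<t^*\le1-\big[1-(1-\rho)\Phi\big]_+^2\le\Phi\,t_c,\qquad \lim_{\ell\to0}\frac{t^*}{t_c}=\Phi. \tag{4}$$

Here $[y]_+=\max(y,0)$, and we define

$$\Phi=\sum_{k\in\mathbb Z}c_k=\pi\sum_{n\in\mathbb Z} w(\pi n),\qquad \Phi_-=\sum_{k\in\mathbb Z}(-1)^kc_k=\pi\sum_{n\in\mathbb Z} w\big(\pi n+\tfrac\pi2\big). \tag{5}$$

The second forms follow by Poisson summation and show that $\pi^2/2\theta\le\Phi\le1+\pi^2/2\theta$. Thus $\Phi$ is the exact maximum gain. It is about $\pi\hbar v/4k_BTL$ for short contacts and $1+4\theta e^{-\theta}$ for long ones.

To prove (4), call $P$ admissible if it is entire, of exponential type at most 2, and $O(s^{-2})$ on the real axis. By the Phragmén–Lindelöf theorem, $(s+i)^2Pz$ is bounded in the upper half-plane. Closing the contour gives

$$\int Pzf\,ds=0 \tag{6}$$

for every bounded analytic $f$. By (3), the positive measure $d\nu=(1-\mathrm{Re}\,g)\,ds/(1-\rho)$ therefore satisfies

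$$\int P\,d\nu=\int P\,ds\quad\text{for all admissible }P. \tag{7}$$

We claim that every positive measure with property (7) obeys

$$\Phi_-\le\int w\,d\nu\le\Phi. \tag{8}$$

Theorems 2 and 3 of ref 12, with the interpolation formulas preceding them, give the following after rescaling. Each Gaussian $p=e^{-\alpha s^2}$, $\alpha>0$, has admissible bounds $P_-\le p\le P_+$ with

$$\int P_+\,ds=\pi\sum_n p(\pi n),\qquad \int P_-\,ds=\pi\sum_n p\big(\pi n+\tfrac\pi2\big).$$

By (7), $\int p\,d\nu$ lies between these two sums. Now

$$\mathrm{sech}^2\frac{\pi s}{\theta}=\prod_{j\ge0}\Big(1+\frac{4s^2}{(2j+1)^2\theta^2}\Big)^{-2}$$

is completely monotone in $s^2$ and vanishes at infinity. By Bernstein's theorem, $w$ is a positive mixture of such Gaussians. Integrating over the mixture and using (5) proves (8).

It follows that $\langle\mathrm{Re}\,g\rangle\ge1-(1-\rho)\Phi$. Since $\langle R\rangle\ge\langle\mathrm{Re}\,g\rangle^2$, this is the first upper bound in (4). The second holds because $1-[1-y]_+^2$ is concave, vanishes at $y=0$, and equals $t_c$ at $y=1-\rho$.

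A single barrier proves the rest of (4). A thin slice with a gap term $m(x)\sigma_y$, such as a local twist produces,¹⁵ changes a reflection amplitude $b$ into $(r+b)/(1+rb)$, where $r=\tanh(\int m\,dx/\hbar v)$. Place one such barrier at the contact edge, terminate the tube with an opaque one, and cancel the constant round-trip phase with a gate. Then $\zeta=rz$, and (2) gives

$$\frac{\langle t\rangle}{t_c}=\frac{1-r^2}{1-\rho^2r^2}\sum_{k\in\mathbb Z}(\rho r)^{|k|}c_k. \tag{9}$$

The slope at $r=0$ is $2\rho c_1>0$, so $t^*>t_c$. Taking $\ell\to0$ and then $r\to1$ gives $\Phi$, which completes the proof. Taking $r\to-1$ instead gives $\Phi_-$.

The limit in (4) is taken at fixed $\theta$, where the transmission becomes small. A short contact can also be highly transparent, if $\Gamma$ is large compared with $k_BT$. One construction covers both cases. Let an overbar denote the mean over a period $\pi$ in $s$, and fold the Fermi window into

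$$F(s)=\pi\sum_nw(s+\pi n)=\sum_kc_kz^k.$$

Define a level $\lambda>0$ and a transmission $t_w$ by the "water-filling" rule

$$\overline{[\ln(F/\lambda)]_+}=2\ell,\qquad t_w=\overline{[F-\lambda]_+}. \tag{10}$$

We show that finite chains of barriers approach $t_w$, and that at every temperature

$$(1-3\sqrt\ell\,)\,t^*\le t_w\le t^*\le(1+\theta^2/5)\,t_w. \tag{11}$$

Among periodic functions $0\le R\le1$ with $\overline{\ln R}\ge-2\ell$, the largest value of $\overline{F(1-R)}$ is $t_w$. Indeed, $R_w=\min(1,\lambda/F)$ minimizes $FR-\lambda\ln R$ pointwise and saturates the constraint.

To realize $R_w$, let $g(z)$ be the outer function in the unit disk with $|g|^2=R_w$ on the circle and $g(0)>0$. Then $g(0)=\rho$ by (10). By Schwarz's lemma,

$$b=\frac1z\,\frac{\rho-g}{1-\rho g}$$

is analytic and bounded by 1. Its Taylor coefficients are real because $R_w$ is even. Setting $\zeta=zb$ in (2) gives $R=R_w$.

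Replacing $b(z)$ by $\beta b(\beta z)$, with $\beta$ slightly below 1, changes $\langle t\rangle$ arbitrarily little. Expand this function by Schur's algorithm, $b_n=(r_n+zb_{n+1})/(1+r_nzb_{n+1})$, with real $|r_n|<1$. Each step describes a barrier followed by a length $L$ of uncovered tube. When $\sup|b|<1$, the truncated expansions converge to $b$ in $L^2$ on the circle.¹⁶ Finite chains therefore approach $t_w$, and $t_w\le t^*$.

For the converse we need a sum rule for surroundings that are not periodic in energy. The function $K=\sin^2s/s^2$ is admissible and satisfies $\sum_nK(s+\pi n)=1$. For any $g$ obeying (3), put

$$\tilde g(s)=\sum_nK(s+\pi n)\,g(s+\pi n),$$

and define $\tilde R$ from $R$ in the same way. By (6), $\overline{\tilde gz^k}=\pi^{-1}\int Kgz^k\,ds$ equals $\rho$ for $k=0$ and vanishes for $k\ge1$. So $\tilde g$ is a bounded analytic function of $z$ in the disk, with value $\rho$ at the origin. Convexity gives $|\tilde g|^2\le\tilde R\le1$, and Jensen's inequality for analytic functions then gives the folded sum rule

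$$\overline{\ln\tilde R}\ge-2\ell. \tag{12}$$

Because $w\le F/\pi$, it follows that $\langle Kt\rangle\le\overline{F(1-\tilde R)}\le t_w$.

To bound the remainder, let $w_2$ be the Fermi window with $2\theta$ in place of $\theta$. With $y=\pi s/\theta$,

$$(1-K)\frac{w}{w_2}\le\frac{s^2}{3}\,\frac{2\cosh^2(y/2)}{\cosh^2y}\le\frac{2\theta^2}{3\pi^2}\,\frac{y^2}{\cosh y}\le\frac{\theta^2}{12}.$$

Put $\kappa=\ell\,\Phi(\theta)$. Equation (4) gives $t^*\le\min(1,2\kappa)$. The same bound holds for $\int w_2t\,ds$, since $\Phi$ decreases with $\theta$. Hence

$$t^*\le t_w+\frac{\theta^2}{12}\min(1,2\kappa). \tag{13}$$

We also need a lower bound on $t_w$. The inequalities $w''\ge-2(\pi/\theta)^2w$, $F\le F(0)=\Phi$ and $\pi/\theta\le2\Phi/\pi$ give $F\ge\Phi(1-4\Phi^2s^2/\pi^2)$. For $0<u\le1$, take the periodic trial function equal to $e^{-2\kappa/u}$ for $|s|<\pi u/2\Phi$ and to 1 on the rest of the period. It has $\overline{\ln R}=-2\ell$, so

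$$t_w\ge u\,(1-u^2/3)\,(1-e^{-2\kappa/u}). \tag{14}$$

With $u=1$, this gives $t_w\ge0.42\min(1,2\kappa)$, and (13) yields the last inequality of (11). With $u=\kappa^{1/3}$, it gives $t_w/t^*\ge1-\frac43\kappa^{2/3}$, a bound that is trivially true for $\kappa>1$.

For the first inequality of (11), we may assume $\ell<1$. If $\theta\le3\ell^{1/4}$, then $\theta^2/5\le1.8\sqrt\ell$. Otherwise $\kappa\le\ell(1+\pi^2/2\theta)\le2.65\,\ell^{3/4}$, so $\frac43\kappa^{2/3}\le2.6\sqrt\ell$. This proves (11).

One consequence is that the resistance need not diverge for short contacts. Fix a uniform $\Gamma$ and the temperature, and define $a$ and $t_0$ by

$$\int_0^a y\tanh y\,dy=\frac{\pi\Gamma}{4k_BT},\qquad t_0=\tanh a-a\,\mathrm{sech}^2a. \tag{15}$$

By the pointwise argument used above, $t_0$ is the largest $\langle1-R\rangle$ subject to $\int\ln(1/R)\,dE\le2\pi\Gamma$. This is the Bode–Fano optimum for a single level, reached at

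$$R_0=\min\big[1,\ \cosh^2(E/2k_BT)/\cosh^2a\big].$$

The periodic function $\prod_nR_0(s+\pi n)\le R_0$ has mean logarithm $-2\ell$, so $t_w\ge t_0$. Restricting $R_w$ to $|s|<\pi/2$ gives $t_w\le t_0+\int_{|s|>\pi/2}w\,ds$. With (11), we conclude that

$$t^*\ge t_0\ \text{ for every }L,\qquad t^*\to t_0\ \text{ as }L\to0. \tag{16}$$

The insensitivity to length noted for long contacts¹ can thus be recovered for very short ones. The plateau $t_0$ reaches 0.9 at $\Gamma\approx3k_BT$.

For scale, take $v=8.1\times10^5$ m/s, $T=290$ K, and the coupling conductance of 2 μS/nm fitted to Pd contacts.⁶ That fit was made on a semiconducting tube and serves only as an illustration. It corresponds to $L_T=155$ nm and $\Gamma=3.4$ meV. For $L=5$ nm we have $\Phi=3.35$, and the formulas give:

| Contact | $\langle t\rangle$ | $1/G$ |
|---|---|---|
| Coth law | 0.062 | 103 kΩ |
| One barrier with $r=0.8$, eq 9 | 0.147 | 44 kΩ |
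| Barrier chain, guaranteed by eq 16 | 0.165 | 39 kΩ |
| Bound for all surroundings, eq 4 | 0.201 | 32 kΩ |

We next ask how reproducible a weakly coupled contact must be. Here the surroundings may be any many-body system in equilibrium, including Coulomb interactions and phonons. Only the covered segment is assumed free of interactions. To first order in $\Gamma$,

$$\Phi_-\le\frac{G}{(4e^2/h)\,t_c}\le\Phi, \tag{17}$$

and (9) shows that both ends are sharp.

To derive (17), unfold the left and right movers at $x=0$ into chiral fields on $-L<\xi<L$, and gauge away $U$. At $\Gamma=0$, the Heisenberg equation in the segment gives $\psi(\xi,\tau)=\chi(\tau-\xi/v)$ at time $\tau$, whatever the surroundings. The equal-time anticommutator then implies

$$\{\chi(\tau),\chi^\dagger(0)\}=\delta(\tau)/v\qquad\text{for }|\tau|<2L/v. \tag{18}$$

The thermal expectation of the left side is the Fourier transform of the positive local spectral measure $\nu$. Normalize $\nu$ to equal $ds$ for an infinite clean tube. The golden rule gives $G=(4e^2/h)\,2\ell\int w\,d\nu$, averaged over the four channels, while $t_c=2\ell$ to this order.

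By (18), $\int\varphi\,d\nu=\int\varphi\,ds$ for Schwartz functions $\varphi$ with spectrum inside $(-2,2)$. Translating one nonnegative $\varphi$ shows that $\nu$ is uniformly bounded on unit intervals. For admissible $P$, apply the identity to $P((1-\epsilon)s)\,\varphi(\epsilon s)$, where $\varphi(0)=1$ and $\varphi$ has spectrum inside $(-1,1)$. Dominated convergence as $\epsilon\to0$ gives (7), and (8) then gives (17).

At 290 K, the surroundings can change the conductance of a 30 nm tunnel contact by only about 0.5%. The exact range of the ratio in (17) is 0.44 to 1.69 at 10 nm, and 0.033 to 3.35 at 5 nm.

Different limits apply if the tube backscatters under the metal. Add $\sigma_x\mathrm{Re}\,q(x)+\sigma_y\mathrm{Im}\,q(x)$ to (1) in each valley, with $|q|\le m$, and take $\Gamma$ uniform. This includes a semiconducting tube of gap $2m$ with any doping profile. For all noninteracting surroundings and all $\Gamma$,

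$$\langle t\rangle\le2\ell\,\Psi+\frac{4\Gamma}{k_BT},\qquad \frac1\Psi=\frac1\pi\int_0^\pi\frac{d\delta}{1+\eta\sin\delta},\qquad \eta=\frac{m}{2k_BT}. \tag{19}$$

The factor $\Psi$ limits the conductance gained per unit length of contact. It equals 1 at $m=0$, is 3.75 for $m=0.3$ eV at 290 K, and grows as $\pi\eta/(2\ln2\eta)$.

For the proof, set $\hbar v=1$ and regard $w$ as a density in $E$. First close the segment with an opaque barrier at $x=L$. The relative phase $\phi$ of right and left movers obeys

$$\phi'=2(E-U)-2\,\mathrm{Re}(qe^{i\phi}),$$

and successive levels $E_n$ differ by $2\pi$ in $\phi(L)$. Let $\delta$ be half the difference between the phases at energies $E\pm W$. Then $\delta'\le2W+2m|\sin\delta|$, so each advance of $\delta$ by $\pi$ takes a length of at least

$$d(W)=\int_0^\pi\frac{d\delta}{2W+2m\sin\delta}.$$

The interval $[E-W,E+W]$ therefore holds at most $1+L/d(W)$ levels per channel. The function $1/d$ is concave, being proportional to a harmonic mean of affine functions. The probability density $-w'(W)/w(0)$ on $W>0$ has mean $2k_BT$. Jensen's inequality gives, for every $E$,

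$$\sum_nw(E_n-E)\le\int_0^\infty(-w')\Big(1+\frac Ld\Big)dW\le\frac1{4k_BT}+\frac{L\Psi}{\pi}. \tag{20}$$

Now let $\mathcal G$ and $\mathcal G_0$ be the retarded Green functions on the open and the closed segment, both including $\Gamma$. Let tr denote the trace per channel. Flux conservation gives

$$t=-2\Gamma\,\mathrm{tr}\,\mathrm{Im}\,\mathcal G-\Gamma^2\,\mathrm{tr}\,\mathcal G\mathcal G^\dagger\le-2\Gamma\,\mathrm{tr}\,\mathrm{Im}\,\mathcal G.$$

With $\mathcal G_0$ in place of $\mathcal G$, the thermal average of the right side is $2\pi\Gamma$ times a Lorentzian average of the sum in (20). It is at most $2\ell\Psi+\pi\Gamma/2k_BT$.

The difference $\mathcal G-\mathcal G_0$ maps into solutions of the homogeneous equation that obey the condition at $x=0$, so its rank is at most one per channel. At $\mathrm{Im}\,E=y>0$, each Green function is a resolvent of a dissipative operator or its restriction to the segment. Each therefore lies within $1/2y$ of $-i/2y$ in norm. Hence $\Delta=\mathrm{tr}(\mathcal G-\mathcal G_0)$ satisfies $|\Delta|\le1/y$. It is also bounded up to the real axis, since both norms are at most $2/\Gamma$.

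Shift the contour in $\langle\Delta\rangle$ to $y=\pi k_BT/2$, where $\int|w|\,dE=\pi/2$. This gives $|\langle\Delta\rangle|\le1/k_BT$. The surroundings thus add at most $2\Gamma/k_BT$, and $2+\pi/2<4$ proves (19).

The coefficient $\Psi$ is asymptotically sharp for large gaps. Take $U=0$, $\phi(0)=0$, and $q=\pm im$ with the sign reversed after each length $d(W)$. This saturates the inequality for $\delta'$ at $E=0$ and puts at least $L/d(W)-1$ levels in $[-W,W]$. Letting $\Gamma\to0$, then making the edge barrier opaque, and then increasing $L$ gives $\langle t\rangle/2\ell\ge\pi w(W)/d(W)$ in the limit. The ratio of this value to $\Psi$ tends to $w(W)/w(0)$ as $\eta\to\infty$, and hence to 1 for $W\ll k_BT$.

In a semiconducting tube, each sign reversal is equivalent to a thin potential slice with $\int U\,dx=\pi\hbar v/2$. Uniform doping gains only $O(\sqrt\eta)$, from the band-edge density of states. Modulated doping therefore surpasses it by a factor that grows without bound with $\eta$.

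In summary, the coth law can be exceeded at every contact length. For a ballistic covered segment the maximum gain is exactly $\Phi$, and the best short contact is given asymptotically by (10), with a resistance that saturates instead of diverging. These are results for the wide-band continuum model, and they require the contact and barriers to be large on the atomic scale. The gain needs a resonance tuned to the Fermi level, and barrier chains occupy uncovered tube. When neither $\ell$ nor $\theta$ is small, we bracket $t^*$ but do not obtain it in closed form. The simplest experimental test is (9), which predicts that adding one barrier to a 5 nm contact with the Pd coupling used above can more than halve its room-temperature resistance.
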